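# Deleting Users from a Shuffle: Tight Bounds for Distinct Elements and Uniformity Testing

Claude

*Autonomous unpublished manuscript*

## Abstract

With enough messages, the shuffle model can simulate every centrally private mechanism. We show that this can require nearly n messages per user even when each of the n users holds only log n bits. Any shuffle-private protocol for counting distinct elements with k messages per user has error Ω(√(n/(k log 2k))). Neither robustness nor a bound on message length is assumed. We also give a protocol with central accuracy and Õ(n) messages per user. So the optimal error with polylogarithmically many messages is Θ̃(√n), and central accuracy costs Θ̃(n) messages.

The same method shows that testing uniformity over m elements with polylogarithmically many messages takes Θ̃(m^{2/3}) samples. Finally, we prove lower bounds that match the known robust shuffle testers and pan-private testers in all parameters. These show that public coins reduce the robust sample complexity from Θ(m^{3/4}) to Θ(m^{2/3}).

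## 1. Introduction

### 1.1 The model

There are n users with inputs in a finite set, and a public coin ω. Each user applies a randomizer, which may depend on ω and on the user's index, and sends finitely many messages from a countable alphabet. The analyzer's *view* V consists of ω and a uniformly shuffled list of all the messages. The protocol is *(ε,δ)-private* if V is (ε,δ)-differentially private (DP) under replacement of one input.

- A protocol is *k-message*, for k ≥ 1, if on every dataset the expected total number of messages is at most kn.
- It is *robust* if, for every set of at least ⌊n/2⌋ users, ω together with the shuffled messages of those users is (ε,δ)-DP.
- It is *private-coin* if there is no ω and, as in [BCJM, CL], all users run the same randomizer.

A streaming algorithm is *pan-private* if, for each time t, the pair (state at time t, final output) is (ε,δ)-DP under replacement of one stream element.

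### 1.2 Previous results

Chen, Ghazi, Kumar and Manurangsi [CGKM] asked whether the unrestricted shuffle model is weaker than the central model. Bitansky, Erabelli, Garg and Ishai [BEGI] showed that for δ > 0 it is not. It remains to determine how many messages central accuracy needs. The known message lower bounds for selection, parity learning, finding a common element and vector means [CGKM, BHNS, AFN+] are at most linear in the input length. They do not address the following two standard problems, in which each user holds one short item.

**Distinct elements.** Inputs lie in a universe of size D. Put d = min(n,D). A protocol has *error α* if on every dataset, with probability at least 2/3, it outputs the number of distinct inputs to within α.

- In the central model the error is O(1/ε).
- Error √d · poly(log(1/δ)/ε) is achievable with one message per user in expectation [CGKM].
- Error Ω(√d) is necessary for robust protocols, by Balcer, Cheu, Joseph and Mao [BCJM].
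- Error Ω̃(n) is necessary, for D ≥ n and quasi-polynomially small δ, if no user ever sends more than one message [CGKM].

**Uniformity testing.** The inputs are i.i.d. from a distribution p on m elements. With probability at least 2/3, a tester must accept if p is uniform and reject if p is more than γ from uniform in total variation. For constant γ and ε, the central sample complexity is Θ(√m) [ASZ]. Define

$$T_{\rm pub}=\frac{m^{2/3}}{\gamma^{4/3}\varepsilon^{2/3}}+\frac{\sqrt m}{\gamma\varepsilon}+\frac{\sqrt m}{\gamma^2},\qquad T_{\rm priv}=\frac{m^{3/4}}{\gamma\varepsilon}+\frac{\sqrt m}{\gamma^2}.$$

Amin, Joseph and Mao [AJM] give a pan-private tester with O(T_pub) samples. Improving on [BCJM, CL], Cheu and Yan [CY] give robust shuffle testers with O(T_pub) samples using public coins, and O(T_priv) samples using private coins. These testers are analysed with the usual Poissonized sample size. Canonne and Lyu [CL] attain the same bounds, up to √log(1/δ) factors, with O(1) messages per user.

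The best lower bound for pan-private or robust testers [AJM, BCJM] is T_pub with the middle term weakened to 1/(γε). It is proved only for δ = 0, and no stronger bound was known for private coins.

To my knowledge, for neither problem was any lower bound beyond the central one known for non-robust protocols with two or more messages per user.

### 1.3 New results

**Theorem 1.** For every ε > 0 there is c_ε > 0 such that, for δ ≤ 1/128, every (ε,δ)-private k-message protocol for distinct elements with error α satisfies

$$(\alpha+1)^2\ \ge\ \frac{c_\varepsilon\, d}{k\,\ln(ekn/d)}.$$

**Theorem 2.** For 0 < ε ≤ 1 and 0 < δ ≤ 1/2, there is an (ε,δ)-private k-message protocol for distinct elements with error O(1/ε) and k = d · polylog(n/δ). No user sends more than n · polylog(n/δ) messages.

Take ε constant, δ inverse polynomial and D ≥ n. Then:

- The optimal error with polylogarithmically many messages is **Θ̃(√n)**.
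- The number of messages per user needed for central accuracy is **Θ̃(n)**.

In particular, any general simulation of the central model needs Ω(n/log n) messages per user. For D = n this is exponential in the input length.

**Theorem 3.** There is an absolute constant γ₀ > 0 such that the following holds for m ≥ 2, γ ≤ γ₀ and ε ≤ 1. Consider an (ε,δ)-private uniformity tester with n samples, where δ ≤ ε/n.

(a) If it is a k-message shuffle protocol, robust or not, then

$$n=\Omega\left(\frac{m^{2/3}}{\gamma^{4/3}\,k^{1/3}\log(m/\gamma)}\right).$$

(b) If it is a robust shuffle protocol or a pan-private algorithm, then n = Ω(T_pub).

(c) If it is a robust private-coin shuffle protocol, then n = Ω(T_priv).

Parts (b) and (c) allow any number of messages and match the upper bounds of [AJM, CY] up to constants. For constant ε and γ, part (a) is tight up to logarithms when k is polylogarithmic. It also shows that the central sample complexity requires Ω̃(√m) messages per user.

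### 1.4 The idea and its sources

Asi, Feldman, Nelson, Nguyen, Talwar and Zhou [AFN+] prove their bound for vector means by an attack. They guess which messages belong to one user, supply dummy users in place of all the others, and average the analyzer's output. With few messages there are few possible guesses, and this contradicts privacy. Guessing a user's messages also appears in [CGKM, BHNS]. Such an attack recovers one input, so the resulting bound is limited by the input length.

We run the attack the other way round. We guess the messages of a group of s users, *delete* them, and supply dummy users in their place. The analyzer now answers queries about everyone else. The guess costs about ks log(n/s) bits, while the answers reveal Ω(n) bits.

Several other ingredients have precedents:

- Querying a partial computation to reconstruct its input, in the style of Dinur and Nissim [DN], is used in [MMNW, BCJM]. There the partial computation is private by assumption.
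- The counting resembles Nechiporuk's method, as applied to randomized encodings in [BHI+].
- Our treatment of δ follows the max-information analysis of [RRST].
- Section 5.3 uses a fingerprinting-style comparison [DSS+].
- Section 5.4 uses the idea of perturbing in the least informative directions [ACT].

### 1.5 Two standard facts

Call two laws P and Q *close* if P(E) ≤ e^ε Q(E) + δ and Q(E) ≤ e^ε P(E) + δ for all events E. Integrating over level sets of the positive and negative parts of a bounded function g gives, for ε ≤ 1,

$$|\mathbb E_P g-\mathbb E_Q g|\le 2\varepsilon\,\mathbb E_Q|g|+2\delta\|g\|_\infty. \tag{1}$$

The second fact is *resampling*. Let Y be an (ε,δ)-DP function of independent inputs X₁,…,Xₙ, and let X′_j be a fresh copy of X_j. Then (Y, X_{−j}, X_j) and (Y, X_{−j}, X′_j) have close laws. To see this, exchange X_j and X′_j in the second experiment and condition on all inputs and on X′_j.

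## 2. The deletion lemma

Fix an (ε,δ)-private k-message protocol. Let k_i be the maximum, over inputs, of user i's expected number of messages. Then Σ_i k_i ≤ kn. For a set S of users, put k(S) = Σ_{i∈S} k_i.

Let Y_S consist of ω and the multiset of messages sent by users outside S. Given Y_S, one can finish the execution with any chosen inputs for S. The variable Y_S need not be private, but the next lemma limits what it reveals.

**Lemma 4.** Let the inputs X_j ∼ μ_j be independent, with fresh copies X′_j. Let S and J be sets of users with 1 ≤ s = |S| ≤ n/2. For every function φ with values in [0,1],

$$\mathbb E\sum_{j\in J}\varphi(Y_S,X_j)\le 4e^\varepsilon\,\mathbb E\sum_{j\in J}\varphi(Y_S,X'_j)+2\delta|J|+k(S)\ln\frac ns+2ks.$$

*Proof.* For j ∈ J, let 𝓕_j consist of V and the inputs X_l with l ∈ J and l < j. Let ν_j be the conditional law of X_j given 𝓕_j. Call a value x *bad* for j if ν_j(x) > 2e^ε μ_j(x). By resampling,

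$$\Pr[X_j\text{ bad}]\le e^\varepsilon\Pr[X'_j\text{ bad}]+\delta\le\tfrac12\Pr[X_j\text{ bad}]+\delta.$$

So X_j is bad with probability at most 2δ. Let G_j be the indicator that it is not bad.

Condition on V, and let ℓ be the number of messages in it. For w ∈ {0,1}^ℓ, let y_w consist of ω and the multiset of messages left after deleting the positions marked by w. Put φ_w = φ(y_w, ·) and

$$Z_w=\sum_{j\in J}\Big(G_j\varphi_w(X_j)-4e^\varepsilon\,\mathbb E_{\mu_j}\varphi_w\Big).$$

Since e^u ≤ 1 + 2u on [0,1],

$$\mathbb E\big[e^{G_j\varphi_w(X_j)}\mid\mathcal F_j\big]\le 1+4e^\varepsilon\,\mathbb E_{\mu_j}\varphi_w\le\exp\big(4e^\varepsilon\,\mathbb E_{\mu_j}\varphi_w\big).$$

The terms of Z_w before the j-th are determined by 𝓕_j. Iterating therefore gives E[e^{Z_w} | V] ≤ 1 for every w.

Let W mark the positions that really came from S, so that y_W = Y_S. The weights Q(w) = (s/n)^{|w|}(1 − s/n)^{ℓ−|w|} sum to one. Hence

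$$\mathbb E\big[Q(W)e^{Z_W}\big]\le\mathbb E\sum_wQ(w)e^{Z_w}\le1.$$

By Jensen's inequality,

$$\mathbb E Z_W\le\mathbb E\ln\frac1{Q(W)}\le\mathbb E|W|\,\ln\frac ns+\frac{2s}{n}\,\mathbb E\ell\le k(S)\ln\frac ns+2ks.$$

Dropping the indicators G_j costs at most 2δ|J|. ∎

## 3. Distinct elements: proof of Theorem 1

**Parameters.** Put

$$K=\lceil256e^\varepsilon\rceil,\qquad N=\Big\lfloor\frac{d-1}K\Big\rfloor,\qquad\Lambda=\ln\frac{ekn}d\ge1,\qquad s=\Big\lfloor\frac{c_1d}{k\Lambda}\Big\rfloor,$$

where c₁ > 0 is sufficiently small in terms of K. If s = 0, the theorem follows from (α+1)² ≥ 1.

Otherwise d ≥ 1/c₁, and so N ≥ d/(2K), s ≤ n/2 and N + s ≤ n. The function x ↦ x(2 + ln(n/x)) is increasing on (0,n]. Therefore

$$ks\Big(2+\ln\frac ns\Big)\le\frac{c_1d}{\Lambda}\Big(1+\Lambda+\ln\Lambda+\ln\frac1{c_1}\Big)\le c_1d\Big(2+\ln\frac1{c_1}\Big)<\frac N{32}. \tag{2}$$

Since s ≥ c₁d/(2kΛ), it suffices to rule out (α+1)² ≤ c₂s for a small constant c₂ = c₂(K). Suppose this inequality holds.

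**The data.** Identify part of the universe with {0} ∪ ([N]×[K]). Let S be the s users with the smallest k_i, so that k(S) ≤ ks. Choose N other users and index them by J = [N].

User j ∈ J receives a uniform element X_j of {j}×[K]. Everyone else receives 0. The set A = {X_j : j ∈ J} is a *transversal*: it has exactly one element in each block {j}×[K].

**The queries.** Let θ = s/(100NK) ≤ 1/2. Form T ⊆ [N]×[K] by including each element independently with probability θ. By Markov's inequality, |T| < s with probability at least 0.99.

If |T| < s, give the elements of T to distinct members of S, and give 0 to the other members. Generate fresh messages for S, add them to Y_S, shuffle, and run the analyzer. Call its output Z. If |T| ≥ s, put Z = ∞.

Given A and T with |T| < s, the value Z is distributed exactly as the protocol's output on a dataset with 1 + |A∪T| distinct elements.

**Decoding.** For each fixed transversal B, define the score

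$$\sigma(B)=\Pr\Big[\,\big|Z-1-|B\cup T|\big|\le\alpha\ \Big|\ Y_S\Big].$$

Let Â be a transversal with maximum score. It is a function of Y_S.

Given Y_S, the pair (T,Z) is independent of A. Hence Eσ(A) ≥ 0.99 · (2/3) = 0.66. Since σ ≤ 1, the event σ(A) ≥ 0.6 has probability at least 0.15 > 1/8.

Fix A and Y_S in this event. Then σ(Â) ≥ 0.6 as well, so the two events defining these scores occur together with probability at least 0.2. Thus

$$\Pr_T\Big[\,\big||A\cup T|-|\hat A\cup T|\big|\le2\alpha\Big]\ge0.2 .$$

Let t = |A∖Â|. We have

$$|A\cup T|-|\hat A\cup T|=|T\cap(\hat A\setminus A)|-|T\cap(A\setminus\hat A)|.$$

The last term is Binomial(t,θ) and is independent of the term before it. For t > 0, its point probabilities are O(1/√(tθ)). An interval of length 4α contains at most 4α+1 integers. It follows that

$$t=O\big((\alpha+1)^2/\theta\big)=O(c_2KN).$$

For small c₂ this is at most N/2. Consequently E|A∩Â| ≥ N/16.

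**The contradiction.** Apply Lemma 4 with φ(Y_S,x) = 1[x ∈ Â]. A fresh X′_j lies in Â with probability exactly 1/K. Using (2),

$$\frac N{16}\le\mathbb E|A\cap\hat A|<\frac{4e^\varepsilon N}K+2\delta N+\frac N{32}\le\frac N{64}+\frac N{64}+\frac N{32}=\frac N{16}.$$

This is a contradiction. ∎

## 4. A matching protocol: proof of Theorem 2

Steps 1–4 follow the known route to secure computation by shuffling: split-and-mix [IKOS], additive encodings combined with garbling [HIKR], and amplification of a leaky encoding [BEGI]. We give the steps in full in order to count messages.

If ε < 1/n, output 0. Otherwise let λ = C⌈log₂(n/δ)⌉ for a large integer constant C. Call a quantity *negligible* if it is at most (nλ)^{O(1)}2^{−λ}.

A subprotocol *reveals only* a value if, on every input, the analyzer recovers that value except with negligible probability, and its view is within negligible total variation distance of a law depending only on that value.

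Each subprotocol uses fresh private coins and tags its messages with its own name. Given their inputs, the subprotocols thus have independent views, and their errors add. We use (nλ)^{O(1)} subprotocols in total.

**Step 1: XOR of two users' bits.** Each user sends λ uniform bits, conditioned on their parity being the user's input x. The view is determined by the total number of ones. One user's number of ones has generating function

$$2^{-\lambda}\big((1+u)^\lambda+(-1)^x(1-u)^\lambda\big).$$

Inputs (0,1) and (1,0) give the same law. The generating functions for (0,0) and (1,1) differ by 4^{1−λ}(1−u²)^λ, so those two laws are at distance 2^{1−λ}. Thus only the XOR is revealed.

**Step 2: AND of two users' bits.** A user holding 1 takes the string 0^λ. A user holding 0 takes a uniform λ-bit string. They reveal the bitwise XOR by Step 1. It is 0^λ if the AND is 1, and uniform otherwise.

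**Step 3: the bit ac ⊕ b, where one user holds bits (a,b) and the other holds a bit c.** The users choose uniform XOR-sharings b = b₁⊕…⊕b_λ and c = c₁⊕…⊕c_λ. For each t ∈ [λ] and x ∈ {0,1}, they use Step 2 to reveal

$$[c_t=x]\ \wedge\ [ax\oplus b_t=1].$$

Put o_t = ac_t ⊕ b_t. The revealed bits are equivalent to the string o together with those c_t for which o_t = 1.

The string o is uniform subject to having parity ac ⊕ b, and it is independent of the shares c_t. Unless o is all ones, which has probability at most 2^{1−λ}, some share c_t is withheld. The exposed shares are then independent uniform bits. So only ac ⊕ b is revealed, using O(λ³) messages.

**Step 4: a function of the XOR of all users' strings.** We use the following published result.

> **Fact** ([IK], extending [FKN]). Suppose each output bit of g : {0,1}^b → {0,1}^{b′} has a branching program of size at most R. Then there is a distribution on fixed-length labels (L_{r,0}, L_{r,1})_{r∈[b]}, of total length poly(b,b′,R), with the following property. For every z, the tuple (L_{r,z_r})_r determines g(z), and its law depends only on g(z).

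Suppose b, b′ and R are λ^{O(1)}. User i holds z^{(i)} ∈ {0,1}^b, and z is the XOR of these strings.

One user, the *helper*, samples the labels. For each r, it also samples a uniform XOR-sharing L_{r,0} = ⊕_{i∈[n]} B_{r,i}. With each user i it reveals, bit by bit using Step 3,

$$(L_{r,0}\oplus L_{r,1})\,z^{(i)}_r\ \oplus\ B_{r,i}.$$

The helper sends its own value directly. For each r, these n strings are a fresh uniform sharing of L_{r,z_r}. So only g(z) is revealed. The helper sends nλ^{O(1)} messages, and every other user sends λ^{O(1)}.

**Step 5: counting.** The public coin selects independent random functions H : [D] → [d] and h₁,…,h_λ : [D] → [λ²]. For each bucket t ∈ [d], run Step 4 with user t as the helper.

The string z for a bucket consists of a table with λ rows and λ² columns of λ-bit cells, followed by two λ-bit integers. The function g returns, modulo 2^λ,

(the largest number of nonzero cells in a row) + (the first integer) − (the second integer).

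The users' strings are zero except for the following entries.

- In bucket H(x_i), user i writes a fresh uniform string in cell (r, h_r(x_i)) of every row r.
- User t ∈ [d] picks ρ_t uniformly modulo 2^λ. It writes ρ_t as the first integer of bucket t and as the second integer of bucket t−1, with indices taken cyclically.
- User 1 adds noise η to the first integer of bucket 1, where Pr[η = j] ∝ e^{−ε|j|} for j ∈ ℤ.

Let A be the set of inputs. Except with negligible probability, every cell that someone writes in is nonzero. The d revealed values are then uniform subject to their sum being Φ + η modulo 2^λ, where

$$\Phi=\sum_{t\in[d]}\ \max_{r\in[\lambda]}\big|h_r\big(A\cap H^{-1}(t)\big)\big|.$$

The analyzer outputs the representative of this sum with least absolute value.

*Privacy.* For any fixed hash functions, inserting an element into A raises Φ by 0 or 1. So replacing one input changes Φ by at most 1, and Φ + η is ε-DP. The view is within a negligible distance ζ of a post-processing of Φ + η. It is therefore (ε, (1+e^ε)ζ)-DP, and (1+e^ε)ζ ≤ δ for large C.

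*Accuracy.* Except with probability d/λ!, every bucket contains at most λ elements of A. Each h_r is injective on such a set with probability at least 1/2. Hence Φ = |A| except with probability d(1/λ! + 2^{−λ}). Also |η| ≤ 3/ε ≤ 3n with probability at least 0.9, and in that case there is no wraparound.

*Messages.* There are d instances of Step 4, and each user is the helper in at most one. The total is ndλ^{O(1)} messages, and each user sends at most nλ^{O(1)}. ∎

## 5. Uniformity testing: proof of Theorem 3

The term √m/γ² is Paninski's non-private lower bound [Pan], so we prove only the other terms. Let F ∈ {0,1} indicate that the tester accepts. Take γ₀ ≤ 1/96.

### 5.1 Every tester responds to collisions

Put M = ⌊m/2⌋ ≥ m/3 and β = 8γ. Name 2M of the domain elements (b,σ), with b ∈ [M] and σ = ±1. For z ∈ [−β,β]^M, let

$$p_z(b,\sigma)=\frac{1+\sigma z_b}m.$$

If m is odd, the leftover element has mass 1/m. The distance of p_z from uniform is ‖z‖₁/m. It exceeds γ whenever at least M/2 coordinates of z equal ±β.

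We first simplify the parameters. Change the samples one at a time from uniform to p_{(β,…,β)}. The old and new sample can be coupled to differ with probability at most β/2. By (1), each change moves the acceptance probability by at most (β/2) · 4ε. Hence 1/3 ≤ 16nγε, so nε ≥ 2. With δ ≤ ε/n, this gives

$$n\ge2,\qquad\delta\le\min(\varepsilon^2,\ \varepsilon/\sqrt n). \tag{3}$$

Let π(z) be the acceptance probability under p_z. It is a polynomial in z. **For the rest of the proof, fix a point z of the cube that maximizes**

$$\pi(z)+\frac{\|z\|_2^2}{4M\beta^2},$$

and let all inputs be i.i.d. from p = p_z.

Comparing with the point 0 gives π(z) ≥ 2/3 − 1/4 > 1/3. So p is within γ of uniform, and the set B = {b : |z_b| < β} has more than M/2 elements.

Define the score vector ψ(x) = ∇_z p_z(x)/p_z(x). Its only nonzero coordinate at x = (b,σ) is ψ_b(x) = σ/(1+σz_b), and it vanishes on the leftover element. Since p_z is affine in z,

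$$\nabla^2\pi(z)=\sum_{i\ne j}\mathbb E\big[F\,\psi(X_i)\psi(X_j)^{\mathsf T}\big].$$

The maximizer is interior in the coordinates of B. Hence the restriction of this Hessian to ℝ^B has all its eigenvalues at most −1/(2Mβ²). So for every orthogonal projection Π onto a subspace of ℝ^B of dimension at least M/4,

$$\Big|\sum_{i\ne j}\mathbb E\big[F\,\psi(X_i)^{\mathsf T}\Pi\,\psi(X_j)\big]\Big|\ge\frac1{8\beta^2}. \tag{4}$$

Define the symmetric kernel

$$\kappa(x,a)=\frac m4\sum_{b\in B}\psi_b(x)\psi_b(a).$$

We have Eψ_b(X) = 0, E|ψ_b(X)| = 2/m and |ψ_b| ≤ 2. Therefore, for every a,

$$\mathbb E\,\kappa(X,a)=0,\qquad\mathbb E|\kappa(X,a)|\le1. \tag{5}$$

Taking Π to be the projection onto ℝ^B in (4) gives

$$\Gamma:=\Big|\sum_{i\ne j}\mathbb E\big[F\kappa(X_i,X_j)\big]\Big|=\Omega(m/\gamma^2). \tag{6}$$

Parts (a) and (b) follow from upper bounds on Γ. Both use the next lemma.

**Lemma 5.** Let I be a set of users whose inputs are jointly independent of a random variable Y. For i ∈ I put

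$$h_i(y,a)=\mathbb E[F\kappa(X_i,a)\mid Y=y].$$

Then for every y,

$$|h_i(y,a)|\le1,\qquad\mathbb E_{a\sim p}\,h_i(y,a)=0,\qquad\mathbb E_{a\sim p}\Big(\sum_{i\in I}h_i(y,a)\Big)^2\le|I|.$$

*Proof.* The first two claims follow from (5) and the symmetry of κ.

For the third, condition on Y = y and put g_i(x) = E[F | X_i = x] − EF. The variables g_i(X_i) are the projections of F onto mutually orthogonal subspaces, so Σ_i E g_i(X)² ≤ 1.

Now h_i(y,a) = E_X[g_i(X)κ(X,a)]. By Cauchy–Schwarz and (5),

$$h_i(y,a)^2\le\mathbb E_X\big[g_i(X)^2\,|\kappa(X,a)|\big].$$

Averaging over a and summing over i gives Σ_i E_a h_i(y,a)² ≤ 1. One more application of Cauchy–Schwarz finishes the proof. ∎

### 5.2 Few messages: part (a)

Lemma 4 controls bounded tests, while Lemma 5 gives a small second moment. To combine them, we delete groups of sizes 1, 2, 4, … and truncate at a lower level each time.

For a set S of users, take I = S and Y = Y_S in Lemma 5, and put

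$$H_S(a)=\frac1{|S|}\sum_{i\in S}h_i(Y_S,a).$$

For s ≤ n/2, let U_s = |H_S(X_j)|, where S is a uniform set of s users and j is uniform outside S. Note that U_s ≤ 1.

Let 𝓖_S consist of ω and the inputs and messages of all users outside S. The conditional law of (X_S, F) given 𝓖_S depends only on Y_S. So in the definition of h_i we may condition on 𝓖_S in place of Y_S. This has two consequences.

First, E h_i(Y_S,X_j) = E[Fκ(X_i,X_j)] for i ∈ S and j ∉ S. Hence for every s,

$$\Gamma\le n^2\,\mathbb EU_s. \tag{7}$$

Second, let |S′| = 2s and j ∉ S′. By the tower property, H_{S′}(X_j) is the average of E[H_S(X_j) | 𝓖_{S′}] over all S ⊂ S′ of size s. Jensen's inequality gives, for τ ≥ 0,

$$\mathbb E(U_{2s}-\tau)_+\le\mathbb E(U_s-\tau)_+. \tag{8}$$

Put

$$\rho=\sqrt{\frac n{k(2+\ln n)}},\qquad\tau_s=\frac\rho s.$$

Apply Lemma 4 with J the complement of S and φ(Y_S,a) = 1[|H_S(a)| > τ_s]. By Lemma 5 and Markov's inequality, a fresh input passes this test with probability at most 1/(sτ_s²) = s/ρ². The average of k(S) over S is at most ks, and |J| ≥ n/2. Dividing by |J| and averaging over S gives

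$$\Pr[U_s>\tau_s]\le\frac{4es}{\rho^2}+2\delta+\frac{2ks(2+\ln n)}n\le\frac{13s}{\rho^2}+2\delta. \tag{9}$$

Assume ρ ≥ 1, and let f_s = E(U_s − τ_s)₊. Then f_s = 0 whenever τ_s ≥ 1, and in particular f₁ = 0. For a power of two s ≥ 2, we have τ_{s/2} = 2τ_s, and so

$$(U_s-\tau_s)_+\le(U_s-\tau_{s/2})_++\tau_s\mathbf 1[U_s>\tau_s].$$

By (8) and (9),

$$f_s\le f_{s/2}+13/\rho+2\delta\tau_s.$$

Let s\* be the largest power of two that is at most n/2. Sum the last inequality over the powers of two s ≤ s\* with τ_s < 1. These τ_s add up to at most 2. Also τ_{s\*} ≤ 4ρ/n ≤ 4/ρ. Since EU_{s\*} ≤ τ_{s\*} + f_{s\*}, inequality (7) gives

$$\Gamma\le n^2\Big(\frac{4+13\log_2n}\rho+4\delta\Big)=O\big(\sqrt k\,(n\log n)^{3/2}\big).$$

If ρ < 1, the same bound follows from Γ ≤ n².

Comparing with (6) gives n log n = Ω(m^{2/3}γ^{−4/3}k^{−1/3}). Either n ≥ (m/γ)², in which case (a) is immediate, or log n ≤ 2 log(m/γ). This proves (a). ∎

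### 5.3 Robust and pan-private testers: part (b)

**Lemma 6.** Let I and J be disjoint sets of users. Suppose Y is a random variable such that

1. X_I is independent of (Y, X_J);
2. F is independent of X_J given (Y, X_I);
3. (Y,F) is an (ε,δ)-DP function of the inputs.

Then

$$\Big|\sum_{i\in I,\,j\in J}\mathbb E[F\kappa(X_i,X_j)]\Big|\le|J|\Big(2\varepsilon\min\big(\sqrt{|I|},\,4\varepsilon|I|\big)+2\delta|I|\Big).$$

*Proof.* Take h_i from Lemma 5 and put h = Σ_{i∈I} h_i. By conditions 1 and 2, the sum on the left equals Σ_{j∈J} E h(Y,X_j).

For a fresh sample X′ we have E h(Y,X′) = 0. By resampling and (1),

$$|\mathbb E\,h(Y,X_j)|\le2\varepsilon\,\mathbb E|h(Y,X')|+2\delta|I|.$$

Lemma 5 gives E|h(Y,X′)| ≤ √|I|. It remains to show that E|h_i(Y,a)| ≤ 4ε for every i and a. Put

$$G(x)=\mathbb E\big[F\operatorname{sgn}h_i(Y,a)\mid X_i=x\big].$$

Then E|h_i(Y,a)| = E[κ(X_i,a)G(X_i)]. By condition 3 and (1), any two values of G differ by at most 2ε + 2δ ≤ 4ε. By (5), we may subtract a constant from G without changing this expectation, so the expectation is at most 4ε. ∎

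*Robust protocols.* Partition the users into I and J with |I| = ⌊n/2⌋, and take Y = Y_I. Conditions 1 and 2 are immediate.

For condition 3, note that (Y,F) is computed from ω and the separately shuffled messages of the two parts. Changing one input affects only one part. That part is DP jointly with ω, and the other part is generated from ω and unchanged inputs.

Now average over a uniformly random partition. Every ordered pair of distinct users lies in I×J with the same probability, which is at least 1/4. Thus

$$\Gamma=O\big(\min(\varepsilon n^{3/2},\ \varepsilon^2n^2)+\delta n^2\big). \tag{10}$$

*Pan-private algorithms.* Bisect the time interval [n] recursively. At each split, let J be the earlier half, I the later half, and Y the state between them. All three conditions hold by the definition of pan-privacy.

Every pair j < i lies in J×I for exactly one split. At depth t there are at most 2^t splits, each with |I|, |J| ≤ n/2^t. Summing over all splits gives Σ|J|√|I| = O(n^{3/2}) and Σ|I||J| ≤ n². Since κ is symmetric, (10) holds again.

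In both cases, (3) shows that the δn² term is absorbed by the minimum. Comparing with (6) gives

$$\varepsilon n^{3/2}=\Omega(m/\gamma^2)\qquad\text{and}\qquad\varepsilon^2n^2=\Omega(m/\gamma^2).$$

These are the first two terms of T_pub. ∎

### 5.4 Private coins: part (c)

Fix users i ≠ j. Partition the users into a part of size ⌊n/2⌋ containing i and a part of size ⌈n/2⌉ containing j. Let Z and Z′ be the shuffled messages of the two parts, and put

$$u=\mathbb E[\psi(X_i)\mid Z],\qquad u'=\mathbb E[\psi(X_j)\mid Z'].$$

There is no public coin, so (X_i, Z) and (X_j, Z′) are independent. The decision F is generated from (Z,Z′). Hence for any fixed matrix Π,

$$\big|\mathbb E[F\,\psi(X_i)^{\mathsf T}\Pi\,\psi(X_j)]\big|=\big|\mathbb E[F\,u^{\mathsf T}\Pi u']\big|\le\mathbb E|u^{\mathsf T}\Pi u'|. \tag{11}$$

**Decomposing u.** Let L(x) = Pr[Z | X_i = x]/Pr[Z] be the likelihood ratio of the observed value of Z. Bayes' rule gives

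$$u_b=\frac{L(b,+1)-L(b,-1)}m.$$

By robustness, the law of Z given X_i = x is close to the unconditional law of Z. Therefore

$$\mathbb E\big(L(x)-e^\varepsilon\big)_+\le\delta,\qquad\mathbb E\big(e^{-\varepsilon}-L(x)\big)_+\le\delta.$$

Define v by the same formula as u, but with each L(x) clipped to [e^{−ε}, e^ε]. Put r = u − v. Then |v_b| ≤ 3ε/m for each b, and

$$\|v\|_2^2\le5\varepsilon^2/m,\qquad\mathbb E\|r\|_2\le\mathbb E\|r\|_1\le2\delta.$$

Decompose u′ = v′ + r′ in the same way.

**Choosing Π.** The matrix Σ = E[vvᵀ] + E[v′v′ᵀ] has trace at most 10ε²/m. It does not depend on i or j, because all users run the same randomizer.

The restriction of Σ to ℝ^B has at most M/4 eigenvalues larger than

$$\xi=\frac{40\varepsilon^2}{mM}\le\frac{120\varepsilon^2}{m^2}.$$

Let Π project onto the span of the remaining eigenvectors. Its rank is at least M/4. For every fixed vector y, both E(vᵀΠy)² and E(v′ᵀΠy)² are at most ξ‖y‖₂².

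**Conclusion.** Write uᵀΠu′ = vᵀΠu′ + rᵀΠv′ + rᵀΠr′. Since the two parts are independent,

$$\mathbb E|u^{\mathsf T}\Pi u'|\le\sqrt\xi\,\mathbb E\|u'\|_2+\sqrt\xi\,\mathbb E\|r\|_2+4\delta^2=O\Big(\frac{\varepsilon^2}{m^{3/2}}+\frac{\varepsilon\delta}m+\delta^2\Big).$$

The middle term satisfies εδ/m ≤ ε²/m² + δ². Sum (11) over all pairs and use (4) and nδ ≤ 1. For an absolute constant C, we obtain

$$\frac1{512\gamma^2}\le C\Big(\frac{n^2\varepsilon^2}{m^{3/2}}+1\Big).$$

If γ₀ is small enough, this gives n = Ω(m^{3/4}/(γε)). ∎

## 6. What remains open

For constant ε, Theorem 1 is tight up to logarithms at both ends of its range, k = polylog(n) and k = Θ̃(d). We do not know whether error Õ(√(d/k)) is achievable for intermediate k. The corresponding question for Theorem 3(a) is also open. The protocol of Theorem 2 uses the users' indices, and we have not shown that identical randomizers attain the same message count.
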